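# SMOOTH HYPERSURFACES AND COMPLETE INTERSECTIONS NEAR THE SQUARE-ROOT BARRIER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Manin–Peyre conjecture over $\mathbf Q$ for explicit families of smooth complete intersections of $R$ forms of degree $d$ in $n\ge 2Rd+d/2+3R$ variables. For a second family of smooth hypersurfaces, in $n\ge 2d+4$ variables, we prove the Hasse principle, weak approximation, the lower bound with Peyre's constant, and an asymptotic formula for prime solutions. The asymptotic formulas in the literature for smooth hypersurfaces need about $d^2$ variables even for diagonal forms. We use the circle method, writing the exponential sum as a product of matrices whose norms are controlled by a nonnegative bilinear sum.

**Contents.** 1. Introduction. 2. First step. 3. Second step. 4. Third step. 5. Fourth step. 6. Conclusion and interpretation of the constants.

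## 1. Introduction

Let $V\subset\mathbf P^{n-1}_{\mathbf Q}$ be a smooth complete intersection, defined by integral forms $\mathbf F=(F_1,\dots,F_R)$ of degree $d\ge3$. For a point represented by a primitive vector $\mathbf x\in\mathbf Z^n$, the anticanonical height is $H(\mathbf x)=|\mathbf x|^{n-Rd}$, where $|\cdot|$ is the maximum norm. Let $\mathcal N_V(B)$ be the number of rational points of height at most $B$. When $n>2Rd$, one expects

$$\mathcal N_V(B)=(C(V)+o(1))B,\tag{1}$$

where $C(V)$ is Peyre's constant [FMT, Pe]. The value $2Rd$ is the square-root barrier: below it, even square-root cancellation in the exponential sum would not make the minor arcs negligible.

Known results are far from this range. Birch [Bi] proved (1) for $R=1$ and $n>(d-1)2^d$. The refinements in [BP, DW], and the results for systems in [RM], remain exponential in $d$. For a diagonal form, $d^2-d+O(\sqrt d)$ variables suffice [Bo, Wo]. Chow and Dietmann [CD] recently obtained a linear bound in Waring's problem, but they restrict the variables and so get only a lower bound for the number of solutions. Over function fields, Hase-Liu [HL] obtains the asymptotic formula in Waring's problem for $n>2d$. For prime solutions, $24d^42^d$ variables suffice for a nonsingular form [DY], and solubility in the Waring–Goldbach problem is known with about $4d\log d$ variables [KW].

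This leaves the question whether (1), or its analogue for primes, can be proved for smooth hypersurfaces in a number of variables linear in the degree. We know of no published example with $o(d^2)$ variables. We answer the question with two families.

By a *norm form* in $m$ variables we mean an integral form that is a nonzero rational multiple of $N_{K/\mathbf Q}(\omega_1x_1+\dots+\omega_mx_m)$, where $(\omega_i)$ is a basis of a number field $K$.

**Norm chains.** Put $b=\lfloor d/2\rfloor$. Put $\kappa=1$ for even $d$ and $\kappa=3$ for odd $d$, and suppose that

$$n\ge n_0:=2Rd+b+\kappa R.$$

Divide the variables into:

- blocks $\mathbf u_0,\dots,\mathbf u_{4R}$, where $\mathbf u_t$ has length $b$ for even $t$ and $d-b$ for odd $t$;
- single variables $y_{l,i}$, for $1\le l\le\kappa$ and $1\le i\le R$;
- a vector $\mathbf z$ of length $n-n_0$.

A *norm chain* is a system

$$F_j=\sum_{t=4j-3}^{4j}\Phi_t(\mathbf u_{t-1})\Psi_t(\mathbf u_t)+\sum_{t=0}^{4R}G_{j,t}(\mathbf u_t,\mathbf z)+\sum_{l,i}f_{j,l,i}(y_{l,i},\mathbf z)\qquad(1\le j\le R).\tag{2}$$

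Here $\Phi_t,\Psi_t$ are norm forms, while $G_{j,t}$ and $f_{j,l,i}$ are arbitrary integral forms of degree $d$. We require only that, for each $l$, the matrix $(c^{(l)}_{j,i})_{j,i}$ of coefficients of $y_{l,i}^d$ in $f_{j,l,i}$ has nonzero determinant.

**Quadratic chains.** Let $R=1$ and $n\ge2d+4$. Name the variables $u_0,\dots,u_{2d}$, $y$ and $\mathbf z=(z_1,\dots,z_{n-2d-2})$. Put $e_t=\min(2\lfloor(t-1)/4\rfloor,\,d-2)$. A *quadratic chain* is a form

$$F=\lambda\sum_{t=1}^{2d}z_1^{e_t}z_2^{d-2-e_t}u_{t-1}u_t+\sum_{t=0}^{2d}G_t(u_t,\mathbf z)+f(y,\mathbf z).\tag{3}$$

Here $\lambda$ is a nonzero integer, $G_t$ and $f$ are arbitrary integral forms of degree $d$, and $y^d$ occurs in $f$.

For smooth $V$ we shall prove the following.

1. For a norm chain, (1) holds with a power-saving error term (Proposition 6.1). For hypersurfaces the condition is $n\ge(5d+2)/2$ if $d$ is even and $n\ge(5d+5)/2$ if $d$ is odd. As $R,d\to\infty$, the threshold $n_0$ is asymptotic to the barrier $2Rd$.
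2. Both families satisfy the Hasse principle and weak approximation, and a quadratic chain satisfies $\liminf\mathcal N_V(B)/B\ge C(V)$ (Propositions 6.2 and 6.3).
3. A quadratic chain has the expected number of prime zeros (Propositions 5.2 and 6.4).

We do not prove (1) for a general form of degree $d$. Nor do we prove the upper bound in (1) for quadratic chains.

Both families contain smooth varieties for every permitted $n$. Indeed, allow a scalar multiple of the first sum in (2) or (3). Each $F_j$ then ranges over a linear system containing the $d$-th powers of all the variables, so this system has no base points. By Bertini's theorem, a dense open set of coefficients defines smooth complete intersections. For an explicit hypersurface, take a prime $p\nmid d$ and add $p$ times the first sum to $x_1^d+\dots+x_n^d$. The result is smooth because its reduction modulo $p$ is smooth.

The families are also large. A monomial whose coefficient is prescribed in (2) involves two distinct variables outside $\mathbf z$. Such monomials form a proportion at most $(n_0d/n)^2$ of all monomials of degree $d$.

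The closest earlier work is that of Birch, Davenport and Lewis [BDL]. They treat the sum of two norm forms of degree $d$ and one $d$-th power, which is a singular form in $2d+1$ variables. From them we take the use of the divisor bound for norm forms, and of an extra variable to gain on the minor arcs. Our basic inequality is Vinogradov's classical estimate for bilinear sums. Estimates that use only the off-diagonal part of a quadratic form appear in [Li, Ke, Zh].

Section 2 bounds sums along a chain with arbitrary bounded weights, which will absorb all the terms needed to make $V$ smooth. Sections 3 and 4 treat the minor arcs for the two families. Section 5 gives the asymptotic formulas. Section 6 identifies the constants and draws the conclusions.

## 2. First step

Fix a compact box $\mathcal B\subset[-1,1]^n$ with nonempty interior. We consider three counting problems. Each has a weight $\omega$ on $\mathbf Z^n$ and a product measure $\nu=\prod_p\nu_p$ on $\widehat{\mathbf Z}^n$.

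**(I)** $\mathbf F$ is a norm chain, and $\omega$ is the indicator function of a fixed class $\mathbf x\equiv\mathbf c\pmod M$. The measure $\nu$ is Haar measure restricted to this class.

**(II)** $F$ is a quadratic chain, and $z_1z_2\ne0$ on $\mathcal B$. The weight $\omega$ is the indicator function of the conditions

$$\mathbf x\equiv\mathbf c\pmod M,\qquad (z_1,z_2)\not\equiv(0,0)\pmod p\quad\text{for all }p\nmid M.$$

The measure $\nu$ is Haar measure restricted by the same conditions. We assume that, for each $p^k\,\|\,M$ with $k\ge1$, the $z_1$- and $z_2$-coordinates of $\mathbf c$ are not both divisible by $p^k$. Thus $\gcd(z_1,z_2)\mid M$ on the support of $\omega$.

**(III)** $F$ is a quadratic chain, $\mathcal B\subset(0,1]^n$, and $z_1\ne z_2$ on $\mathcal B$. The weight is $\prod_i\log x_i$ if all the coordinates are prime, and $0$ otherwise. The measure $\nu$ is the Haar probability measure on $(\widehat{\mathbf Z}^\times)^n$.

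In each case, once $\mathbf z$ is fixed, the weight is a product of functions of single variables. With $e(x)=e^{2\pi ix}$ and $P$ large, put

$$S(\boldsymbol\alpha)=\sum_{\mathbf x\in P\mathcal B}\omega(\mathbf x)e(\boldsymbol\alpha\cdot\mathbf F(\mathbf x)),\qquad N(P)=\sum_{\substack{\mathbf x\in P\mathcal B\\ \mathbf F(\mathbf x)=0}}\omega(\mathbf x)=\int_{(\mathbf R/\mathbf Z)^R}S(\boldsymbol\alpha)\,d\boldsymbol\alpha.$$

Let $\mathfrak M(Q)$ be the union of the sets $|\boldsymbol\alpha-\mathbf a/q|\le QP^{-d}$, for $q\le Q$ and $\mathbf a\in(\mathbf Z/q\mathbf Z)^R$ with $\gcd(\mathbf a,q)=1$. Let $\mathfrak m(Q)$ be its complement.

Implied constants may depend on $\mathbf F$, $\mathcal B$, $M$, and on exponents such as $\varepsilon$ and $A$. They never depend on $\mathbf z$ or $\boldsymbol\alpha$. Smoothness is not used until Section 6.

### 2.1. Exponential sums

Let $1\le X\le Y\le P^{O(1)}$ be integers. Define

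$$K(\theta)=\sum_{|x|<2X}\Big(1-\frac{|x|}{2X}\Big)e(\theta x),\qquad W(\beta)=\sum_{|h|\le2Y}K(\beta h).$$

The Fejér kernel $K$ is even and nonnegative, and hence so is $W$.

**Lemma 2.1.** *The matrix $(e(\beta xy))_{|x|\le X,\,|y|\le Y}$ has $\ell^2$ operator norm at most $(2W(\beta))^{1/2}$.*

*Proof.* We have $2(1-|x|/2X)\ge1$ for $|x|\le X$. Therefore

$$\sum_{|x|\le X}\Big|\sum_{|y|\le Y}a_ye(\beta xy)\Big|^2\le2\sum_{y,y'}|a_ya_{y'}|K(\beta(y-y'))\le2W(\beta)\sum_y|a_y|^2,$$

where the last step uses $2|a_ya_{y'}|\le|a_y|^2+|a_{y'}|^2$. ∎

**Lemma 2.2.** *Let $E_0,\dots,E_m$ be finite sets, and let $w_t:E_t\to\mathbf C$ satisfy $|w_t|\le1$. For $1\le t\le m$, let $\Phi_t:E_{t-1}\to\mathbf Z$ and $\Psi_t:E_t\to\mathbf Z$ be maps whose fibres have at most $D$ elements. Suppose that one of $|\Phi_t|,|\Psi_t|$ is bounded by $X$ and the other by $Y$. Then*

$$\Big|\sum_{u_0,\dots,u_m}\prod_{t=0}^mw_t(u_t)\prod_{t=1}^me\big(\beta_t\Phi_t(u_{t-1})\Psi_t(u_t)\big)\Big|\le D^m(|E_0||E_m|)^{1/2}\prod_{t=1}^m(2W(\beta_t))^{1/2}.$$

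*Proof.* Let $U_t$ be the $E_{t-1}\times E_t$ matrix with entries $e(\beta_t\Phi_t(u)\Psi_t(u'))$. Summing a vector over the fibres of $\Phi_t$ or $\Psi_t$ multiplies its $\ell^2$ norm by at most $D^{1/2}$. Lemma 2.1, transposed if necessary, therefore gives $\|U_t\|\le D(2W(\beta_t))^{1/2}$.

Let $\Delta_t$ be the diagonal matrix with entries $w_t(u)$, so that $\|\Delta_t\|\le1$. The sum to be estimated is

$$\mathbf 1^{\mathsf T}\Delta_0U_1\Delta_1\cdots U_m\Delta_m\mathbf 1.$$

The two outer vectors have norms $|E_0|^{1/2}$ and $|E_m|^{1/2}$, and the result follows. ∎

Write $W(\beta)=\sum_mr(m)e(\beta m)$ and $W(\beta)^2=\sum_mr_2(m)e(\beta m)$. Let $\tau$ denote the divisor function.

**Lemma 2.3.** *The coefficients $r(m)$ and $r_2(m)$ are nonnegative and vanish for $|m|>8XY$. We have $r(0)\ll Y$, and $r(m)\le2\tau(|m|)$ for $m\ne0$. Moreover,*

$$r_2(m)\ll XY(\log P)^3+Y^2\,\mathbf 1_{m=0}.$$

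*Proof.* The number $r(m)$ is a count of the solutions of $xh=m$ with $|x|<2X$ and $|h|\le2Y$, with weights in $[0,1]$. This proves the first assertions, and also shows that $r(m)\le4X$ for $m\neq0$.

Now write $r_2(m)=\sum_{m_1+m_2=m}r(m_1)r(m_2)$. By Cauchy's inequality, the terms with $m_1m_2\ne0$ contribute

$$\ll\sum_{k\le4XY}\tau(k)^2\ll XY(\log P)^3.$$

The terms with exactly one $m_i$ equal to zero contribute $O(XY)$. The remaining term is $r(0)^2$, which occurs only for $m=0$. ∎

### 2.2. Inequalities of Weyl type

For a norm chain and a fixed $\mathbf z$, put

$$T_l(\boldsymbol\alpha,\mathbf z)=\prod_{i=1}^R\sum_ye\Big(\sum_{j=1}^R\alpha_jf_{j,l,i}(y,\mathbf z)\Big),$$

where $y$ runs over the interval and residue class prescribed for $y_{l,i}$. For a quadratic chain, define $T_1$ in the same way using $f$. In case (III), this sum is over primes and carries the weight $\log y$. Put $\sigma=2^{1-d}/R$.

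**Lemma 2.4.** *In cases (I) and (II), for $1\le Q\le P$ and $\boldsymbol\alpha\in\mathfrak m(Q)$, we have*

$$T_1\ll P^{R+\varepsilon}Q^{-\sigma}.$$

*In case (III), for every $A>0$ and every sufficiently large $A'$, we have $T_1\ll P(\log P)^{-A}$ on $\mathfrak m(\frac12(\log P)^{A'})$.*

*Proof.* After parametrizing the residue class, the $i$-th phase is a polynomial of degree $d$ with leading coefficient $\beta_i=M^d\sum_jc^{(1)}_{j,i}\alpha_j$. Here we take $M=1$ in case (III). Given $1\le D\le P$, Dirichlet's theorem provides coprime $a_i,q_i$ with

$$1\le q_i\le P^d/D,\qquad|q_i\beta_i-a_i|\le DP^{-d}.$$

Suppose that every $q_i\le D$. Put $q=M^d|\det c^{(1)}|\,q_1\cdots q_R$. Then $q\ll D^R$, and Cramer's rule shows that each $q\alpha_j$ is within $O(D^RP^{-d})$ of an integer. Hence $\boldsymbol\alpha\in\mathfrak M(CD^R)$ for a constant $C\ge1$.

In cases (I) and (II) we may assume that $Q\ge C$, and we take $D=(Q/C)^{1/R}$. Then some $q_i$ exceeds $D$. By Weyl's inequality [Va, Lemma 2.4], which is uniform in the lower coefficients, the $i$-th sum is

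$$\ll P^{1+\varepsilon}\big(q_i^{-1}+P^{-1}+q_iP^{-d}\big)^{2^{1-d}}\ll P^{1+\varepsilon}D^{-2^{1-d}}.$$

We estimate the other sums trivially.

In case (III) take $D=(\log P)^{A'-1}$. Then $D<q_1\le P^d/D$ and $|\beta_1-a_1/q_1|\le P^{-d}$. We use the following estimate of Vinogradov and Hua [Hu, Theorem 10]. For every $A_1$ there is an $A_2$ such that

$$\sum_{p\le Z}e\big(ap^d/q+g(p)\big)\ll Z(\log Z)^{-A_1},$$

uniformly for real polynomials $g$ of degree less than $d$ and coprime $a,q$ with $(\log Z)^{A_2}<q\le Z^d(\log Z)^{-A_2}$. Apply this with $A_1=A+1$ and $Z\asymp P$. Partial summation inserts the factors $\log p$ and $e((\beta_1-a_1/q_1)p^d)$, and gives the result. ∎

## 3. Second step

In this section we treat case (I). We first recall the standard bound for representations by a norm form.

**Lemma 3.1.** *A norm form takes each value $O(P^\varepsilon)$ times on integer vectors with $|\mathbf u|\le P$.*

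*Proof.* After rescaling we may assume that the basis $(\omega_i)$ consists of algebraic integers. The value $0$ is taken only at $\mathbf u=0$. A nonzero value determines the norm of the ideal generated by $\xi=\sum\omega_iu_i$, and there are $O(P^\varepsilon)$ ideals of that norm.

The conjugates of $\xi$ are $O(P)$, and their product has absolute value at least $1$. So the logarithms of their absolute values are $O(\log P)$. By Dirichlet's unit theorem, each ideal has at most $(\log P)^{O(1)}$ generators with this property. ∎

**Proposition 3.2.** *In case (I), for $1\le Q\le P$,*

$$\int_{\mathfrak m(Q)}|S(\boldsymbol\alpha)|\,d\boldsymbol\alpha\ll P^{n-Rd+\varepsilon}Q^{-\sigma}.$$

*Proof.* Fix $\mathbf z$. Apply Lemma 2.2 with $m=4R$, $X\asymp P^b$, $Y\asymp P^{d-b}$ and

$$\beta_t=\alpha_{\lceil t/4\rceil},\qquad w_t(\mathbf u)=e\Big(\sum_j\alpha_jG_{j,t}(\mathbf u,\mathbf z)\Big).$$

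Both end blocks have length $b$, and Lemma 3.1 allows $D\ll P^\varepsilon$. We obtain

$$|S(\boldsymbol\alpha)|\ll P^{b+\varepsilon}\prod_{j=1}^RW(\alpha_j)^2\sum_{\mathbf z}\prod_{l=1}^\kappa|T_l(\boldsymbol\alpha,\mathbf z)|.\tag{4}$$

We claim that

$$\int_{(\mathbf R/\mathbf Z)^R}\prod_{j=1}^RW(\alpha_j)^2\prod_{l=2}^\kappa|T_l(\boldsymbol\alpha,\mathbf z)|\,d\boldsymbol\alpha\ll P^{Rd+(\kappa-1)R+\varepsilon}.\tag{5}$$

If $d$ is even, the integral equals $r_2(0)^R$, and (5) follows from Lemma 2.3.

Suppose that $d$ is odd. Lemma 2.3 now gives $r_2(m)\ll P^{d+\varepsilon}(1+P\,\mathbf 1_{m=0})$. By Cauchy's inequality, we may replace $|T_2T_3|$ by $|T_l|^2$ with $l\in\{2,3\}$. Put $g_j(\mathbf y)=\sum_if_{j,l,i}(y_i,\mathbf z)$. By orthogonality, the resulting integral is

$$\sum_{\mathbf y,\mathbf y'}\prod_{j=1}^Rr_2\big(g_j(\mathbf y')-g_j(\mathbf y)\big)\ll P^{Rd+\varepsilon}\sum_{\mathcal J\subset\{1,\dots,R\}}P^{|\mathcal J|}Z_{\mathcal J}.$$

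Here $Z_{\mathcal J}$ counts the pairs with $|\mathbf y|,|\mathbf y'|\le P$ and $g_j(\mathbf y)=g_j(\mathbf y')$ for all $j\in\mathcal J$.

Choose a set $\mathcal I$ of $|\mathcal J|$ columns such that the $\mathcal J\times\mathcal I$ minor of $c^{(l)}$ is nonzero. Fix $\mathbf y'$ and the $y_i$ with $i\notin\mathcal I$. The leading forms of the remaining equations are $\sum_{i\in\mathcal I}c^{(l)}_{j,i}y_i^d$, and these have no nontrivial common complex zero. By Bézout's theorem, the equations have at most $d^{|\mathcal J|}$ solutions. Thus $Z_{\mathcal J}\ll P^{2R-|\mathcal J|}$, which proves (5).

There are $O(P^{n-n_0})$ values of $\mathbf z$. We estimate $T_1$ in (4) by Lemma 2.4 and then apply (5). Apart from $\varepsilon$, the resulting exponent of $P$ is

$$b+(n-n_0)+R+Rd+(\kappa-1)R=n-Rd.\qquad∎$$

## 4. Third step

We turn to cases (II) and (III), and take $X=Y=\lceil P\rceil$. The exponents $e_t$ are chosen so that the next integral reduces to the near uniqueness of an expansion in a rational base.

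**Lemma 4.1.** *Suppose that $\mathbf z$ occurs in $S$ with nonzero weight. Then*

$$\int_0^1\prod_{t=1}^{2d}W\big(\lambda\alpha z_1^{e_t}z_2^{d-2-e_t}\big)^{1/2}d\alpha$$

*is $O(P^{d+\varepsilon})$ in case (II) and $O(P^d(\log P)^{3b})$ in case (III).*

*Proof.* Write $(z_1,z_2)=g(v,w)$ with $g\ge1$ and $v,w$ coprime. In case (II), $g$ divides $M$. In case (III), $g=1$ and $w$ is prime. In both cases the hypothesis on $\mathcal B$ gives $|v|,|w|\asymp P$. By periodicity, we may remove the integer factor $\lambda g^{d-2}$ from all the arguments of $W$.

Each of $0,2,\dots,2b-2$ occurs four times among the $e_t$. If $d$ is odd, the value $d-2$ also occurs, twice. So the integral equals

$$\sum r_2(m_0)\cdots r_2(m_{b-1})\,r^*(m),\tag{6}$$

where the sum is over the integer solutions of

$$\sum_{i=0}^{b-1}m_iv^{2i}w^{d-2-2i}+mv^{d-2}=0.\tag{7}$$

Here $r^*=r$ if $d$ is odd, and $r^*$ is the indicator function of $0$ if $d$ is even. By Lemma 2.3, we may assume that $m_i\ll P^2$, and we have $r_2(m_i)\ll P^2(\log P)^3$.

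Let $i\le b-2$ and reduce (7) modulo $v^{2i+2}$. Since $v$ and $w$ are coprime, $m_0,\dots,m_{i-1}$ determine $m_i$ modulo $v^2$. As $v^2\gg P^2$, there are only $O(1)$ possibilities for $(m_0,\dots,m_{b-2})$. Given these and $m$, equation (7) determines $m_{b-1}$. For even $d$, it follows that (6) is $O(P^{2b}(\log P)^{3b})$, as required.

For odd $d$, every term of (7) but the last is divisible by $w$. Hence $w\mid m$, and (6) is

$$\ll P^{d-1}(\log P)^{3b}\sum_{w\mid m}r(m).$$

By Lemma 2.3, the last sum is $\ll P+P^{2+\varepsilon}/|w|\ll P^{1+\varepsilon}$. If $w$ is prime, it is at most the number of pairs $|x|,|h|\le2X$ with $w\mid x$ or $w\mid h$, which is $O(P)$. ∎

**Proposition 4.2.** *In case (II), for $1\le Q\le P$,*

$$\int_{\mathfrak m(Q)}|S(\alpha)|\,d\alpha\ll P^{n-d+\varepsilon}Q^{-\sigma}.$$

*In case (III), for every $A>0$ there is an $A'\ge A$ such that*

$$\int_{\mathfrak m(\frac12(\log P)^{A'})}|S(\alpha)|\,d\alpha\ll P^{n-d}(\log P)^{-A}.$$

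*Proof.* Fix $\mathbf z$ and apply Lemma 2.2 with $m=2d$ and with $\Phi_t,\Psi_t$ the inclusion maps. The terms $G_t$ go into the weights $w_t$. In case (III), we first divide each logarithmic weight by $\log P$. This gives

$$|S(\alpha)|\ll P(\log P)^n\sum_{\mathbf z}|T_1(\alpha,\mathbf z)|\prod_{t=1}^{2d}W\big(\lambda\alpha z_1^{e_t}z_2^{d-2-e_t}\big)^{1/2}.$$

The sum is over the $O(P^{n-2d-2})$ vectors $\mathbf z$ that occur with nonzero weight. Apply Lemmas 2.4 and 4.1, replacing $A$ by $A+n+3b$ in case (III). The exponent of $P$ is $1+(n-2d-2)+1+d=n-d$. ∎

## 5. Fourth step

In cases (I) and (II), put

$$Q=P^\eta,\qquad\eta=\frac1{4n(R+2)},\qquad\delta=\frac\sigma2.$$

In case (III), fix $A>0$, take $A'$ from Proposition 4.2, and put $Q=(\log P)^{A'}$ and $\delta=A/A'$. In all three cases $0<\delta\le1$, and we have proved that

$$\int_{\mathfrak m(Q/2)}|S(\boldsymbol\alpha)|\,d\boldsymbol\alpha\ll P^{n-Rd}Q^{-\delta}.\tag{8}$$

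### 5.1. The major arcs

Define

$$S_{\mathbf a,q}=\int_{\widehat{\mathbf Z}^n}e\big(\mathbf a\cdot\mathbf F(\mathbf x)/q\big)\,d\nu(\mathbf x),\qquad I(\boldsymbol\gamma)=\int_{\mathcal B}e(\boldsymbol\gamma\cdot\mathbf F(\mathbf x))\,d\mathbf x.$$

**Lemma 5.1.** *For $q\le Q$ and $|\boldsymbol\gamma|\le Q$,*

$$S(\mathbf a/q+P^{-d}\boldsymbol\gamma)=P^n\big(S_{\mathbf a,q}I(\boldsymbol\gamma)+O(Q^{-2R-2})\big).$$

*Proof.* We first show that, for every box $\mathcal C\subset P\mathcal B$ and every class $\mathbf r$ modulo $q$,

$$\sum_{\substack{\mathbf x\in\mathcal C\\ \mathbf x\equiv\mathbf r\ (q)}}\omega(\mathbf x)=\operatorname{vol}(\mathcal C)\,\nu(\mathbf r+q\widehat{\mathbf Z}^n)+O\big(P^nQ^{-(2R+4)(n+1)}\big).\tag{9}$$

In case (III) this follows from the Siegel–Walfisz theorem. In the other cases $Q^{(2R+4)(n+1)}\le P^{3/4}$, so an error $O(P^{n-1}\log P)$ suffices. In case (I), counting one coordinate at a time gives an error $O(P^{n-1})$.

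In case (II), use Möbius inversion over the common divisors $g$ of $z_1$ and $z_2$ that are prime to $M$. Since $z_1\neq0$, we have $g\le P$. Each $g$ produces an error $O(P^{n-1}/g)$. Extending the sum of the main terms to all $g$ costs $O(P^n\sum_{g>P}g^{-2})$. This proves (9).

Now divide each side of $P\mathcal B$ into $\lceil Q^{2R+3}\rceil$ equal parts. On each of the resulting boxes, $e(\boldsymbol\gamma\cdot\mathbf F(\mathbf x/P))$ varies by $O(Q^{-2R-2})$. There are $O(Q^{(2R+4)n})$ pairs consisting of such a box and a class modulo $q$. Applying (9) to each pair proves the lemma. ∎

### 5.2. The circle method

Put

$$\mathfrak S=\sum_{q\ge1}\ \sum_{\substack{\mathbf a\bmod q\\ \gcd(\mathbf a,q)=1}}S_{\mathbf a,q},\qquad J=\int_{\mathbf R^R}I(\boldsymbol\gamma)\,d\boldsymbol\gamma.$$

As in [Bi], we deduce their convergence from the estimates for $S$ itself.

**Proposition 5.2.** *The series $\mathfrak S$ and the integral $J$ converge absolutely. In cases (I) and (II),*

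$$N(P)=\mathfrak SJP^{n-Rd}+O(P^{n-Rd-\eta\delta}).$$

*In case (III), for every $A>0$,*

$$N(P)=\mathfrak SJP^{n-d}+O\big(P^{n-d}(\log P)^{-A}\big).$$

*Proof.* Let $\mathcal D(Q)$ be the set of triples $(q,\mathbf a,\boldsymbol\gamma)$ with $q\le Q$, $\gcd(\mathbf a,q)=1$ and $|\boldsymbol\gamma|\le Q$. Give it the product of counting measure and Lebesgue measure. Its total measure is $O(Q^{2R+1})$.

Since $2Q^3<P^d$, the major arcs are disjoint. Lemma 5.1 and (8) therefore give

$$\int_{\mathcal D(Q)\setminus\mathcal D(Q/2)}|S_{\mathbf a,q}I(\boldsymbol\gamma)|\le P^{Rd-n}\int_{\mathfrak m(Q/2)}|S|+O(Q^{-1})\ll Q^{-\delta}.$$

The left side depends only on $Q$, which takes all large values as $P$ varies. Summing over dyadic ranges, we see that $|S_{\mathbf a,q}I(\boldsymbol\gamma)|$ is integrable, and that its integral outside $\mathcal D(Q)$ is $O(Q^{-\delta})$.

The complete integral is $(\sum|S_{\mathbf a,q}|)(\int|I|)$. Neither factor is zero, since $S_{0,1}>0$ and $I$ is continuous with $I(0)>0$. Hence both are finite. Finally, Lemma 5.1 and (8) give

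$$P^{Rd-n}N(P)=\int_{\mathcal D(Q)}S_{\mathbf a,q}I(\boldsymbol\gamma)+O(Q^{-\delta})=\mathfrak SJ+O(Q^{-\delta}).\qquad∎$$

## 6. Conclusion and interpretation of the constants

From now on $V$ is a smooth complete intersection. Let $\widehat V$ be its affine cone with the origin removed. At each place $v$ of $\mathbf Q$, the manifold $\widehat V(\mathbf Q_v)$ carries the Leray measure $\omega_{L,v}$ attached to $\mathbf F$. Nonempty open sets have positive measure. Since $V$ is geometrically irreducible, proper closed subvarieties have measure zero.

### 6.1. Study of the integral $J$

The function $I$ is the Fourier transform of the image under $\mathbf F$ of Lebesgue measure on $\mathcal B$. Since $I$ is integrable, this image has a continuous density, whose value at $0$ is $J$. Thus

$$J=\lim_{\rho\to0}(2\rho)^{-R}\operatorname{vol}\{\mathbf x\in\mathcal B:|\mathbf F(\mathbf x)|\le\rho\}.$$

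If $0\notin\mathcal B$, the implicit function theorem gives

$$J=\omega_{L,\infty}(\widehat V(\mathbf R)\cap\mathcal B).\tag{10}$$

In case (I), formula (10) also holds for $\mathcal B=[-1,1]^n$. Indeed, by homogeneity the cube $[-s,s]^n$ contributes $s^{n-Rd}J$, which tends to $0$ with $s$. We write $\sigma_\infty=\omega_{L,\infty}(\widehat V(\mathbf R)\cap[-1,1]^n)$.

### 6.2. Study of the series $\mathfrak S$

By the Chinese remainder theorem, $q\mapsto S_{0,1}^{-1}\sum_{\mathbf a}S_{\mathbf a,q}$ is multiplicative. Orthogonality then gives an absolutely convergent product

$$\mathfrak S=\prod_p\sigma_p,\qquad\sigma_p=\lim_{k\to\infty}p^{Rk}\nu_p\{\mathbf x:\mathbf F(\mathbf x)\equiv0\bmod p^k\}.\tag{11}$$

In particular, $\mathfrak S>0$ if every factor is positive.

Suppose that $\nu_p$ is Haar measure on a compact open set $\Omega_p$ of primitive vectors. Then Hensel's lemma gives $\sigma_p=\omega_{L,p}(\widehat V(\mathbf Q_p)\cap\Omega_p)$. In case (III) the same holds with the extra factor $(1-1/p)^{-n}$. Let $\sigma_p^*$ be the Leray measure of the set of all primitive zeros. If $\nu_p$ is Haar measure on all of $\mathbf Z_p^n$, homogeneity gives

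$$\sigma_p^*=(1-p^{-(n-Rd)})\sigma_p.\tag{12}$$

### 6.3. Conclusion

Since $\dim V\ge3$, the geometric Picard group is generated by the hyperplane class. Peyre's constant is $\alpha(V)\beta(V)\tau_H(V)$, with $\alpha(V)=1/(n-Rd)$ and $\beta(V)=1$. By [Pe, §5.4], the local factors of $\tau_H(V)$, convergence factors included, are $(n-Rd)\sigma_\infty/2$ and $\sigma_p^*$. Hence

$$C(V)=\frac12\sigma_\infty\prod_p\sigma_p^*.\tag{13}$$

**Proposition 6.1.** *Let $V$ be a smooth complete intersection defined by a norm chain, in $n\ge2Rd+\lfloor d/2\rfloor+\kappa R$ variables. There is a $\delta'>0$ such that*

$$\mathcal N_V(B)=C(V)B+O(B^{1-\delta'}).$$

*Proof.* Use case (I) with $M=1$, $\mathcal B=[-1,1]^n$ and $P=B^{1/(n-Rd)}$. Möbius inversion gives

$$\mathcal N_V(B)=\frac12\sum_{k\le P}\mu(k)\big(N(P/k)-1\big).$$

As $n-Rd\ge3$, Proposition 5.2 shows that this equals $\mathfrak SJB/(2\zeta(n-Rd))+O(B^{1-\delta'})$. By (10)–(13), the constant is $C(V)$. ∎

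**Proposition 6.2.** *A smooth complete intersection defined by a norm chain or a quadratic chain satisfies the Hasse principle and weak approximation.*

*Proof.* Suppose that $V$ has points everywhere locally. Prescribe points at a finite set $\Sigma$ of places containing $\infty$.

For a quadratic chain we make two adjustments. First, we add to $\Sigma$ the primes at which $\sigma_p$ vanishes in case (II) with $M=1$. There are finitely many, by (11). Second, we move the prescribed points slightly so that $z_1z_2\ne0$.

Represent the $p$-adic points by primitive vectors. Let $M=\prod_{p\in\Sigma}p^k$ with $k$ large, and choose $\mathbf c$ congruent to these vectors modulo each $p^k$. Let $\mathcal B$ be a small box centred at a representative in $(-1,1)^n$ of the real point. We are then in case (I) or (II), and $J$ and every $\sigma_p$ are positive. Proposition 5.2 supplies rational points as close as we wish to the prescribed ones. ∎

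**Proposition 6.3.** *Let $V$ be a smooth hypersurface defined by a quadratic chain, in $n\ge2d+4$ variables. Then*

$$\liminf_{B\to\infty}\frac{\mathcal N_V(B)}B\ge C(V).$$

*Proof.* Fix $L$, $k$ and $\rho\in(0,1)$, and put $M=\prod_{p\le L}p^k$. Apply case (II) to the two boxes making up

$$\{\mathbf x\in[-1,1]^n:z_1\ge\rho,\ |z_2|\ge\rho\}.$$

Sum over all classes $\mathbf c$ modulo $M$ that are permitted in case (II) and are primitive at every $p\le L$. The vectors counted are primitive and represent distinct rational points. So the lower limit is at least the sum of the corresponding constants $\mathfrak SJ$.

Let $\rho\to0$ and $k\to\infty$. Since the locus $z_1z_2=0$ has Leray measure zero at every place, this sum tends to

$$\frac12\sigma_\infty\prod_{p\le L}\sigma_p^*\prod_{p>L}\sigma_p,$$

where the last factors are those of case (II) with $M=1$. By (11), their product tends to $1$ as $L\to\infty$. The result follows from (13). ∎

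**Proposition 6.4.** *Let $F$ be a quadratic chain in $n\ge2d+4$ variables that defines a smooth hypersurface $V$. Let $\mathcal B\subset(0,1]^n$ be a box on which $z_1\ne z_2$. For every $A>0$,*

$$\sum_{\substack{(p_1,\dots,p_n)\in P\mathcal B\\ F(p_1,\dots,p_n)=0}}\log p_1\cdots\log p_n=\mathfrak SJP^{n-d}+O\big(P^{n-d}(\log P)^{-A}\big),$$

*where the $p_i$ are primes, and $J$ and $\mathfrak S$ are the local densities (10) and (11). If $F$ has a zero in $\mathbf R_{>0}^n$ and in $(\mathbf Z_p^\times)^n$ for every $p$, then the points with prime coordinates are Zariski dense in $V$.*

*Proof.* The formula is case (III) of Proposition 5.2. Under the local hypotheses we have $\mathfrak S>0$. Given a proper closed subvariety $Z\subset V$, choose a real zero in $(0,1)^n$ that lies neither on the cone over $Z$ nor on the hyperplane $z_1=z_2$. A small box centred there avoids both, and has $J>0$. The formula then gives points of $V\setminus Z$ with prime coordinates. ∎
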